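\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stability bands and sharp bounds for the circular orbits of massive test particles in Kaluza-Klein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular orbits in the generalized Schwarzschild solution are classified for any number of toroidal extra dimensions, all metric parameters and all Kaluza-Klein charges of the particle. There are at most three marginally stable orbits and at most three bands of stable orbits, and both numbers are reached in five dimensions. When the scalar forces are not repulsive, the last stable circular orbit has a smaller areal radius, a higher frequency and a larger binding energy than in the Schwarzschild spacetime of the same ADM mass $\mathcal M$. With no condition on the forces, every circular geodesic of areal radius at least $7.555\ldots\mathcal M$ is stable, and this constant is optimal in each dimension. For the Papapetrou mass law $m\propto\phi^{-\beta}$, the inequality $r_{lsco}<6M$ holds throughout the five-dimensional family if and only if $\beta\geq-1/2$.
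\end{abstract}

\section{Generalized Schwarzschild solution in $4+n$ dimensions}

We want to find where circular orbits exist, and where they are stable, around the generalized Schwarzschild solution (GSS). We begin with the properties of the background that will be needed. With $n\geq1$ toroidal coordinates $z_i$, this vacuum solution is\cite{FIM,EMCZ}
\begin{equation}\label{metric}
ds^2=\Delta^{a}dt^2-\Delta^{-a-b}dr^2-r^2\Delta^{1-a-b}d\Omega^2-\sum_{i=1}^n\Delta^{b_i}dz_i^2 ,
\end{equation}
where $\Delta=1-2M/r$, $r>2M>0$, $b=\sum_i b_i$ and $a^2+(a+b)^2+\sum_i b_i^2=2$. For $n=1$ it is the soliton of Refs.~\refcite{GP} and \refcite{DO}, usually written with $a=\epsilon k$, $b=-\epsilon$, $\epsilon^2(k^2-k+1)=1$ and considered for $\epsilon,k\geq0$. We impose no sign conditions. The Schwarzschild limit is $a=1$, $b_i=0$.

Put $s=2\gamma=2a+b$. The constraint becomes
\begin{equation}\label{constr}
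1-\gamma^2=\frac{b^2}{4}+\frac12\sum_i b_i^2 ,
\end{equation}
so $\gamma\leq1$, with equality only in the Schwarzschild limit. The Einstein frame metric is the four-dimensional part of (\ref{metric}) multiplied by $\Delta^{b/2}$. It is the Fisher-Janis-Newman-Winicour (FJNW) metric, whose ADM mass and areal radius are
\[
\mathcal M=\gamma M,\qquad R=r\Delta^{(1-\gamma)/2}.
\]
We use the standard harmonic coordinate $x\in(0,\infty)$, which increases inwards, together with the variable $y>1$:
\[
\Delta=e^{-2x},\qquad y=r/M-1=\coth x .
\]
A prime means $d/dx$, so $y'=1-y^2$.

\section{Circular orbits and their stability in the GSS spacetimes}

For $n=1$ and $\epsilon,k\geq0$, Lacquaniti, Montani and Pugliese\cite{LMP1,LMP2} (see also Ref.~\refcite{PM}) wrote the effective potential of charged geodesics. They computed the last stable circular orbit radius $r_{lsco}$ when the particle mass is a single power of $\Delta$, and their plots show that its energy lies below the Schwarzschild value. Neutral five-dimensional geodesics are also treated in Ref.~\refcite{GLL}. The marginal radii of FJNW geodesics are given in Ref.~\refcite{CPMJ}, and disconnected stable regions for particles coupled to the FJNW scalar are studied numerically in Ref.~\refcite{SZ}. A bound $r_{lsco}\leq6M$ has been derived for geodesics around black holes under energy conditions,\cite{CS} but it does not cover naked singularities or scalar forces.

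A single power leads to a quadratic equation for the marginal orbits. For a massive charged geodesic the equation is in general transcendental, and we control its roots by a convexity argument instead.

Let a particle have energy $E$, angular momentum $L\neq0$ and four-dimensional mass $m(r)$. With $\ell=L^2/M^2$, the relation $g^{\mu\nu}p_\mu p_\nu=m^2$ reads $E^2=\Delta^sp_r^2+V$, where the squared effective potential is
\[
V=U+\ell W,\qquad U=\Delta^a m^2,\qquad W=e^{-2sx}\sinh^2x .
\]
Our only assumption is that $U$ is a nonconstant finite sum
\begin{equation}\label{U}
U=\sum_j w_je^{-2c_jx},\qquad w_j>0,\quad c_j\in\mathbb R .
\end{equation}
The mass at infinity is given by $m_\infty^2=\sum_jw_j$. The geodesics of Sec.~\ref{geo} and the Papapetrou particles of Sec.~\ref{pap} are of this form. A circular orbit is a solution of $V'=0$. It is stable, marginal or unstable according as $V''$ is positive, zero or negative. A \emph{band} is a maximal interval of radii of stable orbits. We write $r_{lsco}$ for the outermost marginal radius, where the band that comes in from infinity ends.

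Define
\[
Q_c(y)=(y-s)^2+2(c-s)(y-s)+1-s^2 ,
\]
whose larger root, when real, is
\begin{equation}\label{yc}
y_c=2s-c+\sqrt{(s-c)^2+s^2-1}.
\end{equation}
Differentiation gives $W'=2(y-s)W$ and $W''=2Q_0W$. A circular orbit with $y\neq s$ has $\ell=-U'/W'$, and therefore
\begin{equation}\label{P}
E^2=\sum_jw_j\Delta^{c_j}\Big(1+\frac{c_j}{y-s}\Big),\qquad
V''=\frac{2P}{y-s},\qquad P=\sum_jw_jc_j\Delta^{c_j}Q_{c_j}(y).
\end{equation}
For $y>s$, $Q_c(y)$ is strictly increasing in $c$.

\subsection{Stability bands}

Since $U''>0$, there is an $x_e\in[0,\infty]$ with $U'<0$ for $x<x_e$ and $U'>0$ for $x>x_e$. We have $x_e=\infty$ exactly when all $c_j\geq0$.

If $s\leq1$, then $W'>0$ and the circular orbits fill $0<x<x_e$. If $s>1$, then $W'$ changes from positive to negative at the photon sphere $x_p$, where $y=s$. For $x_e\neq x_p$ the circular orbits then fill an outer zone $0<x<\min(x_e,x_p)$ and an inner zone $x>\max(x_e,x_p)$. Either zone may be empty.

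An orbit can fail to be stable only in the set $I=\{x:W''<0\}$. The roots of $Q_0$ are $2s\pm\sqrt{2s^2-1}$, and $Q_0(1)=2(s-1)^2$. Hence $I$ is empty for $s\leq1/\sqrt2$. Otherwise $I=(x_1,x_2)$, with $\coth x_{1,2}=2s\pm\sqrt{2s^2-1}$, and $x_2$ is finite unless $s=1$. On $I$ we introduce
\[
\rho=-\frac{U''}{W''}>0,\qquad G=U'+\rho W'=\frac{2P}{|Q_0|}.
\]
The equations $V'=V''=0$ are equivalent to $x\in I$, $\ell=\rho(x)$ and $G(x)=0$. Thus the marginal orbits correspond exactly to the zeros of $G$. On any circular orbit in $I$ we have $V''=|W''|(\rho-\ell)$ and $G=(\rho-\ell)W'$. So for $W'\neq0$ the sign of $V''$ is the sign of $GW'$. Finally, since $U''+\rho W''=0$,
\begin{equation}\label{Gp}
G'=\rho'\,W' .
\end{equation}

The main observation is that $\ln\rho$ is strictly convex. The function $U''=4\sum_jw_jc_j^2e^{-2c_jx}$ has a convex logarithm, by the Cauchy-Schwarz inequality. Also
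\[
-W''=e^{-2sx}\left[2s^2-(s-1)^2e^{2x}-(s+1)^2e^{-2x}\right],
\]
and the bracket is strictly concave, so $\ln(-W'')$ is strictly concave on $I$. Moreover $\rho\to\infty$ at each finite end of $I$. Therefore $\rho'$ starts negative and changes sign at most once, at a point $x_\rho$. This point always exists when $s\neq1$.

Suppose first that $1/\sqrt2<s\leq1$. By (\ref{Gp}), $G$ decreases from $+\infty$, and increases after $x_\rho$ if that point exists. So it has at most two zeros, and the unstable orbits form the single interval $\{G<0\}$. If $s<1$, or if $x_e<\infty$, then $G>0$ near $x_2$, and a nonempty unstable interval is followed by a second band. If $s=1$ and $x_e=\infty$, then $G=U'+U''(1-\Delta)/(2-4\Delta)\to0$ as $x\to\infty$, and there is no second zero.

Suppose next that $s>1$. Then $x_p\in I$, because $Q_0(s)=1-s^2<0$, and $G(x_p)=U'(x_p)$. By (\ref{Gp}), $G$ decreases strictly from $+\infty$ up to $\min(x_p,x_\rho)$, increases strictly up to $\max(x_p,x_\rho)$, and then decreases strictly to $-\infty$. The two signs of $U'(x_p)$ and $G(x_\rho)$ therefore fix the number of zeros on each side of $x_p$.

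The outcome is listed below. The pattern gives the sign of $V''$ as one moves inwards, and a bar marks the gap between the two zones. An empty zone is to be omitted.
\begin{equation}\label{table}
\begin{array}{lll}
\hline
\mbox{metric}&\mbox{condition}&\mbox{pattern}\\ \hline
s\leq1\quad& I\mbox{ empty, or }G>0\mbox{ on }I&{+}\\
s\leq1& \inf G<0,\mbox{ and }s<1\mbox{ or }x_e<\infty\quad&{+}{-}{+}\\
s=1& \inf G<0,\ x_e=\infty&{+}{-}\\
s>1& U'(x_p)<0,\ G(x_\rho)<0&{+}{-}\,|\,{+}\\
s>1& U'(x_p)<0,\ G(x_\rho)>0&{+}{-}\,|\,{+}{-}{+}\\
s>1& U'(x_p)>0,\ G(x_\rho)>0&{+}\,|\,{-}{+}\\
s>1& U'(x_p)>0,\ G(x_\rho)<0&{+}{-}{+}\,|\,{-}{+}\\ \hline
\end{array}
\end{equation}
Two borderline cases remain. If $s>1$ and $U'(x_p)=0$, every radius carries a circular orbit, the photon sphere carries one for each $L$, and $G$ has at most one zero besides $x_p$. Otherwise, if $G(x_\rho)=0$, the unstable interval in a group ${+}{-}{+}$ shrinks to one marginal orbit. We have proved the following.

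\medskip\noindent\textbf{Result 1.} \emph{For every metric (\ref{metric}) and every particle (\ref{U}) there are at most three marginal orbits and at most three bands, arranged as in (\ref{table}) apart from the two borderline cases. If $s>1$ and all $c_j\geq0$, there is exactly one marginal orbit and the pattern is the Schwarzschild one, ${+}{-}$.}

\medskip
To decide whether $x_\rho$ comes before or after $x_p$, we evaluate the logarithmic derivative of $W''=2Q_0W$ at $y=s$. It equals $-2s$, so
\begin{equation}\label{rhop}
\frac{\rho'}{\rho}(x_p)=2s+\frac{U'''}{U''}(x_p).
\end{equation}

\subsection{Comparison with the Schwarzschild orbit}

Outside the Schwarzschild limit, $r$ is in general not an areal radius and $M$ is not the mass. We therefore also compare the invariants $R/\mathcal M$, $\mathcal M\omega$ and $E/m_\infty$, where $\omega=|d\varphi/dt|$. For $\gamma>0$ put $Y=y/\gamma$ and $\nu=\gamma^{-2}$, so that $Y>\sqrt\nu\geq1$. Then
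\[
u\equiv\gamma x=\int_Y^\infty\frac{d\xi}{\xi^2-\nu},\qquad
F(Y,\nu)\equiv\ln\frac{R^2}{\mathcal M^2}=\ln(Y^2-\nu)+2u .
\]
Let $J=\partial_\nu u=\int_Y^\infty(\xi^2-\nu)^{-2}d\xi$. Inserting the factor $\xi/Y>1$ in this integral gives
\begin{equation}\label{J}
0<J<\frac1{2Y(Y^2-\nu)},
\end{equation}
and consequently
\begin{equation}\label{F}
\partial_YF=\frac{2(Y-1)}{Y^2-\nu}>0,\qquad -\frac1{Y^2-\nu}<\partial_\nu F<0 .
\end{equation}

Assume now that $c_j\geq\gamma$ for all $j$. The squared mass in the Einstein frame is $\sum_jw_j\Delta^{c_j-\gamma}$, so this says that no term produces a repulsive scalar force. Assume also that some circular orbit is not stable. Then $I$ is nonempty, so $\gamma>0$, all $c_j>0$, and the circular orbits fill $y>\max(1,s)$.

By (\ref{P}), $V''\leq0$ requires $Q_\gamma(y)=y^2-6\gamma y+4\gamma^2+1\leq0$. Hence $\gamma\geq1/\sqrt5$, an outermost marginal orbit exists, and
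\begin{equation}\label{ygamma}
y_{lsco}\leq y_\gamma=3\gamma+\sqrt{5\gamma^2-1}\leq5 .
\end{equation}
Here $y_\gamma$ is the FJNW value.\cite{CPMJ} The first inequality is an equality only if all $c_j=\gamma$. We now bound each invariant by an expression evaluated at $y_\gamma$.

The radius $R$ increases strictly with $y$, by (\ref{F}).

For the frequency we have $M^2\omega^2=\ell W^2/(U+\ell W)$ and $\ell W\geq\gamma U/(y-s)$. Thus $M^2\omega^2\geq\gamma W/(y-\gamma)$, and the right side decreases strictly with $y$ for $y>s$.

For the energy, differentiating $V'=0$ along the family of circular orbits gives $d\ell/dx=-V''/W'$. Hence $dE^2/dx=-WV''/W'$, which is negative for $y>y_{lsco}$. So $E_{lsco}\leq E(y_\gamma)$, strictly unless $y_{lsco}=y_\gamma$. In the expression (\ref{P}) for $E^2$, the logarithmic derivative of a term with respect to $c_j$ is $-2x+1/(y-s+c_j)$. This is negative for $c_j\geq\gamma$, because $x>1/y$ and $y-s+c_j\geq y-\gamma>y/2$. Replacing every $c_j$ by $\gamma$ therefore gives an upper bound.

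At $y=y_\gamma$ we have $Y=3+\sqrt{5-\nu}\in[3,5]$, so $\nu=6Y-Y^2-4$ and $Y^2-\nu=2(Y-1)(Y-2)$. The three estimates become
\begin{align*}
R_{lsco}^2/\mathcal M^2&\leq f_R=2(Y-1)(Y-2)\,e^{2u},\\
\mathcal M^2\omega_{lsco}^2&\geq f_\omega=\frac{e^{-4u}}{2(Y-1)^2(Y-2)},\\
E_{lsco}^2/m_\infty^2&\leq f_E=\frac{Y-1}{Y-2}\,e^{-2u}.
\end{align*}
Put $K=4(Y-3)J$. Along this curve $2\,du/dY=-[(Y-1)(Y-2)]^{-1}-K$, and (\ref{J}) gives $0<K<[(Y-1)(Y-2)]^{-1}$ for $Y>3$. It follows that, for $Y>3$,
\begin{gather*}
\frac{d\ln f_R}{dY}=\frac2{Y-1}-K>0,\qquad \frac{d\ln f_E}{dY}=K>0,\\
\frac{d\ln f_\omega}{dY}=\frac{7-3Y}{(Y-1)(Y-2)}+2K<0 .
\end{gather*}
At $Y=5$, that is at $\gamma=1$, we have $e^{2u}=3/2$, and so $f_R=36$, $f_\omega=1/216$ and $f_E=8/9$. Together with (\ref{ygamma}), this proves the following.

\medskip\noindent\textbf{Result 2.} \emph{If all $c_j\geq\gamma$, then either every circular orbit is stable or
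\begin{equation}\label{ext}
r_{lsco}\leq6M,\quad R_{lsco}\leq6\mathcal M,\quad
\mathcal M\omega_{lsco}\geq6^{-3/2},\quad E_{lsco}\leq\frac{2\sqrt2}{3}\,m_\infty .
\end{equation}
Equality in any one of these holds only for Schwarzschild motion, $\gamma=1$ and $U=m_\infty^2\Delta$.}

\subsection{Geodesic approach}\label{geo}

A geodesic of (\ref{metric}) with $(4+n)$-dimensional mass $\mu\geq0$ has conserved internal momenta $p_i$, which are its Kaluza-Klein charges. Its four-dimensional mass is given by $m^2=\mu^2+\sum_ip_i^2\Delta^{-b_i}$, so
\[
U=\mu^2\Delta^a+\sum_ip_i^2\Delta^{a-b_i}.
\]
This has the form (\ref{U}), with $c_0=a$, $c_i=a-b_i$ and vanishing terms omitted. We leave aside the case of constant $U$, whose only circular orbits lie on the photon sphere. Since $c_0-\gamma=-b/2$ and $c_i-\gamma=-b/2-b_i$, Result 2 holds for all charges whenever all $b_i\leq0$. This includes the range $\epsilon\geq0$ and the point-mass solitons\cite{EMCZ} in every dimension.

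\smallskip\noindent\emph{Five dimensions.} Let $n=1$ and $\lambda=p_1^2/\mu^2\in(0,\infty)$. The constraint $a^2+ab+b^2=1$ gives $s^2-1=3a(a+b)$. So $s>1$ exactly when $a>0$ and $a+b>0$. For $a\neq b$,
\begin{equation}\label{Lambda}
P=\mu^2(a-b)\Delta^{a-b}Q_{a-b}(y)\,[\lambda-\Lambda(y)],\qquad
\Lambda(y)=\frac{a\,\Delta^b\,Q_a(y)}{(b-a)\,Q_{a-b}(y)} .
\end{equation}
The following four cases exhaust the family.

(i) $a\leq0$ and $a\leq b$. Both $U'$ and $W'$ are positive, and there are no circular orbits.

(ii) $a+b\leq0$ and $b<a$, which includes $\epsilon>0$, $0\leq k\leq1$. If $s\leq0$, then $I$ is empty. If $0<s\leq1$, then $a-b>a\geq s$, so $Q_a$ and $Q_{a-b}$ are positive for $y>1$. Every circular orbit is therefore stable, whatever the charge.

(iii) $-a<b\leq a$, which includes $\epsilon>0$, $k>1$. By Result 1 there is exactly one marginal orbit. It lies at $y_a$ if $b=0$ or $b=a$. Otherwise it is given in parametric form by $\lambda=\Lambda(y_{lsco})$. Since $Q_c(s)<0$, $y_c$ is the only root of $Q_c$ above $s$. Hence $\Lambda$ is positive between $y_a$ and $y_{a-b}$, vanishes at $y_a$ and diverges at $y_{a-b}$. It is injective there because the marginal orbit is unique. So $y_{lsco}$ moves strictly monotonically from $y_a$ to $y_{a-b}$ as $\lambda$ grows from $0$ to $\infty$. For $\epsilon>0$ and $k>1$ the radius decreases with the charge and sweeps the whole interval
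\[
1+3\epsilon(k-1)+\epsilon\sqrt{4k^2-7k+4}<\frac{r_{lsco}}M<1+\epsilon(3k-2)+\epsilon\sqrt{(4k-1)(k-1)} .
\]
The upper end is the neutral value of Ref.~\refcite{LMP1}. Both ends tend to $6$ in the Schwarzschild limit.

(iv) $0<a<b$. One exponent is negative, so an inner zone is present. By (\ref{rhop}), $\rho'/\rho\geq2s-2a>0$ at $x_p$. Thus $x_\rho<x_p$, and $G(x_\rho)$ is the strict minimum of $G$ on $(x_1,x_p]$. On this interval $Q_{a-b}\leq Q_0<0$, so by (\ref{Lambda}) $G$ has the sign of $\lambda-\Lambda$, and $\Lambda<0$ where $y>y_a$. Put
\[
\lambda_1=\Lambda(s)=\frac a{b-a}\Big(\frac{s-1}{s+1}\Big)^{b},\qquad
\lambda_2=\max_{s\leq y\leq y_a}\Lambda(y).
\]
Then $U'(x_p)$ has the sign of $\lambda-\lambda_1$, and $G(x_\rho)$ has the sign of $\lambda-\lambda_2$. At $\lambda=\lambda_1$ we have $G(x_\rho)<G(x_p)=0$, so $\lambda_1<\lambda_2$. By (\ref{table}), the pattern is
\[
{+}{-}\,|\,{+}\quad(\lambda<\lambda_1),\qquad
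{+}{-}{+}\,|\,{-}{+}\quad(\lambda_1<\lambda<\lambda_2),\qquad
{+}\,|\,{-}{+}\quad(\lambda>\lambda_2),
\]
and the outer zone disappears for $\lambda\geq a/(b-a)$.

Every soliton of class (iv) thus has a window of charges with three marginal orbits and three bands, and both counts in Result 1 are sharp. As an example take $a=3/7$, $b=5/7$. Then $\lambda_1=\frac32(2/9)^{5/7}<0.52$ and $\lambda_2\geq\Lambda(17/7)=\frac{33}{32}(5/12)^{5/7}>0.55$.

\smallskip\noindent\emph{Six dimensions.} The pattern ${+}{-}\,|\,{+}{-}{+}$ does not appear above. It cannot arise from a single exponent either, since $P$ then has at most two zeros. So it is impossible for five-dimensional geodesics, but it does occur for $n=2$. Take $(a,b_1,b_2)=(4,5,-6)/\sqrt{43}$, for which $(s,c_1,c_2)=(7,-1,10)/\sqrt{43}$. Start with $\mu=0$ and choose $p_1/p_2$ so that $U'(x_p)=0$. Equation (\ref{rhop}) gives $\rho'/\rho=2(s-c_1-c_2)<0$ at $x_p$, so $G>0$ at some point beyond $x_p$. A small $\mu>0$ preserves this inequality and makes $U'(x_p)<0$, which yields the required pattern.

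\smallskip\noindent\emph{Any dimension.} The Cauchy-Schwarz inequality and (\ref{constr}) give
\[
(b/2+b_i)^2\leq3\,(b^2/4+b_i^2/2)\leq3(1-\gamma^2),\qquad b^2/4\leq1-\gamma^2 .
\]
Hence every exponent is at least $c_-=\gamma-\sqrt{3(1-\gamma^2)}$. Put $y_*=2\sqrt3+\sqrt5$ and $Y_*=2y_*/\sqrt3=4+\sqrt{20/3}$. Consider a circular geodesic that is not stable. It lies in $I$, so $s>1/\sqrt2$ and $y<2s+\sqrt{2s^2-1}$.

If $s\leq\sqrt3$, this already gives $y<y_*$. In this case $\nu\geq4/3$ and $Y<4+\sqrt{8-\nu}\leq Y_*$, so (\ref{F}) gives $F(Y,\nu)<F(Y_*,4/3)$.

If $s>\sqrt3$, write $\gamma=\cos\theta$ with $0\leq\theta<\pi/6$. Then $c_->0$, so $U'<0$ and $y>s$. By (\ref{P}) we must have $Q_{c_-}(y)\leq0$, and so
\[
y\leq y_{c_-}=2\sqrt3\cos(\theta-\pi/6)+\sqrt{3+2\cos(2\theta-\pi/3)}<y_* .
\]
In terms of $\tau=\tan\theta$, the curve $y=y_{c_-}$ is
\[
Y=3+\sqrt3\,\tau+\sqrt{4+2\sqrt3\,\tau+2\tau^2},\qquad\nu=1+\tau^2,
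\]
and it ends at $(Y_*,4/3)$ when $\tau=1/\sqrt3$. Along it, (\ref{F}) gives
\[
\frac{dF}{d\tau}\geq\frac{2\sqrt3\,(Y-1)-2\tau}{Y^2-\nu}>0 .
\]
So again $F<F(Y_*,4/3)$.

Both bounds can be approached. Take $b_1=(2/\sqrt3)\sin\theta$, $a=\cos\theta-b_1/2$ and all other $b_i=0$, with $0<\theta<\pi/6$. This is case (iii) with $a-b=c_-$, so $y_{lsco}\to y_{c_-}$ as $\lambda\to\infty$. It remains to let $\theta\to\pi/6$. We have proved the following.

\medskip\noindent\textbf{Result 3.} \emph{In any metric (\ref{metric}) and for any charges, a marginal or unstable circular geodesic requires $\mathcal M>0$ and satisfies
\begin{gather*}
r<(1+2\sqrt3+\sqrt5)\,M\simeq6.700\,M,\\
R<\frac2{\sqrt3}\,(y_*+1)^{(2+\sqrt3)/4}\,(y_*-1)^{(2-\sqrt3)/4}\,\mathcal M\simeq7.555\,\mathcal M .
\end{gather*}
For each $n\geq1$, neither constant can be lowered.}

\subsection{Papapetrou analysis}\label{pap}

We return to $n=1$, with $\epsilon>0$ and $k\geq0$. In the multipole treatment of Ref.~\refcite{LM} the mass obeys $\partial_\mu m=-A\phi^{-3}\partial_\mu\phi$, where $\phi^2=\Delta^{-\epsilon}$ and $A$ is the scalar coupling of the particle.

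For constant $A$ the solution is $m=m_1+A\Delta^\epsilon/2$. The marginal radius was computed in Ref.~\refcite{LMP2} for $A=0$ and for $m_1=0$. For all $A,m_1\geq0$, $U$ has the form (\ref{U}), with exponents among $\epsilon k$, $\epsilon(k+1)$ and $\epsilon(k+2)$. These all exceed $\gamma=\epsilon(k-1/2)$. So for $k>1$ the marginal orbit is unique and satisfies (\ref{ext}) strictly. For $k\leq1$ the exponents are at least $s$, and every circular orbit is stable, as in case (ii).

For $A=\beta m\phi^2$ the solution is $m\propto\phi^{-\beta}$, and there is one exponent, $c=\epsilon(k+\beta)$. When $k>1$ and $k+\beta>0$, Eq.~(\ref{yc}) gives the radius of Ref.~\refcite{LMP1} in the shorter form
\[
\frac{r_{lsco}}M=1+\epsilon(3k-2-\beta)+\epsilon\sqrt{(k-1-\beta)^2+3k(k-1)} .
\]
That work states that $r_{lsco}<6M$ for $\beta>0$, and that the opposite inequality is possible for $\beta<0$. We can now locate the threshold. Since $c-\gamma=\epsilon(\beta+1/2)$, Result 2 applies for every $k$ when $\beta\geq-1/2$. Conversely, fix $\beta$ and let $k\to\infty$. Then $\gamma=\sqrt{1-3\epsilon^2/4}=1+O(\epsilon^2)$, and $\partial y_c/\partial c=-3/2$ at $(s,c)=(2,1)$. Therefore
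\[
\frac{r_{lsco}}M=6-\frac32\Big(\beta+\frac12\Big)\epsilon+O(\epsilon^2),
\]
and $R_{lsco}/\mathcal M$ has the same expansion. Both exceed $6$ at large $k$ if $\beta<-1/2$.

\medskip\noindent\textbf{Result 4.} \emph{For $m\propto\phi^{-\beta}$, each of the inequalities $r_{lsco}<6M$ and $R_{lsco}<6\mathcal M$ holds for all $k$ that admit a marginal orbit if and only if $\beta\geq-1/2$.}

\section{Conclusion}

The logarithmic convexity of $-U''/W''$ determines the arrangement of stable circular orbits in the GSS for all charges and in every dimension. Adding extra dimensions never raises the number of bands above three. It can change their arrangement, since two geodesic bands inside the photon sphere require at least two extra dimensions.

The inequality $r_{lsco}<6M$ of Ref.~\refcite{LMP1} is one case of an invariant property. When the scalar forces are not repulsive, Schwarzschild motion gives the largest, slowest and least bound last stable orbit at a given ADM mass. Repulsive forces can reverse the inequality for the radius, but for geodesics only up to $R\simeq7.555\,\mathcal M$. A marginal orbit beyond this radius would exclude geodesic motion in the whole family (\ref{metric}), whatever the number of extra dimensions. These statements concern test particles in backgrounds without gauge fields, and they do not address the stability of the backgrounds themselves.

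\end{document}
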